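\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\ALG}{\mathtt{ALG}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title{Sharp Competitive Ratios for Diversity-Fair Online Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recruiter selects at most $K$ candidates from an adversarial stream, knowing only how many candidates have each of $d$ binary attributes. For the goal of maximizing the smallest weighted expected coverage of an attribute, Hu, Li, and Wu proved a competitive ratio of about $0.073/\sqrt d$ and an impossibility bound of $4/\sqrt d$. We show that, with equal weights, the optimal ratio is $(2\sqrt2/(\pi+2)+o(1))/\sqrt d\approx0.550/\sqrt d$. With arbitrary weights, our policy attains $(0.527-o(1))/\sqrt d$, which is asymptotically more than $95\%$ of the optimum. A simpler policy attains $1/\sqrt{8d}$ for every $d$. We also answer their question on generalized means of negative order $-q$. The optimal ratio is $\Theta_q(d^{-q/(2q+1)})$, with no logarithmic loss, and we determine its joint dependence on $q$ and $d$ up to absolute constants.
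\end{abstract}

\section{Introduction}
An organization that recruits a panel often wants many overlapping groups to be represented. Applicants appear one after another and need an answer on the spot. The organization may know how many applicants belong to each group. It seldom knows which memberships occur together, so it cannot tell whether waiting will bring a more useful applicant.

\citet{HLW} model this situation as \emph{diversity-fair online selection}. Each candidate contributes to some of $d$ dimensions, at most $K$ candidates can be selected, and the number of contributors to each dimension is announced in advance. The utility of dimension $k$ is a coefficient $c_k$ times its expected coverage. Their main theorem gives the competitive ratio $1/[4(2+\sqrt2)\sqrt d]$ for the smallest utility. The order in $d$ is correct, but the guarantee and their impossibility bound are a factor of about $55$ apart. For negative generalized means the gap is polylogarithmic, and closing it is the first open problem in their paper. We therefore ask: \emph{What fraction of the offline value do marginal counts actually secure?}

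\subsubsection*{Results.}
Table~\ref{tab:results} compares our bounds with theirs, which to our knowledge are the best previously known.

\paragraph{Max-min fairness.}
Define
\[
\beta^*\triangleq\frac{2\sqrt2}{\pi+2}=0.5501\ldots,\qquad
\beta_0\triangleq\frac{4\sqrt2}{\pi+6+(\pi-2)\ln4}=0.5274\ldots.
\]
No policy has a ratio above $(\beta^*+o(1))/\sqrt d$, even when all coefficients are equal (Theorem~\ref{thm:impossible}). For equal coefficients our policy matches this bound. For arbitrary coefficients it attains $(\beta_0-o(1))/\sqrt d$ (Theorem~\ref{thm:main}). In the latter case a factor of $1.043$ remains, which we do not close. Proposition~\ref{prop:simple} gives the ratio $1/\sqrt{8d}$ with no asymptotic error term.

\paragraph{Generalized means.}
For $q>0$, let $L\triangleq2+\ln d$ and
\begin{equation}\label{eq:rate}
\mathcal R(d,q)\triangleq d^{q/(2q+1)}\left(1+\frac{L}{(1+qL)^2}\right).
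\end{equation}
The optimal ratio for the mean of order $-q$ is $\Theta(1/\mathcal R(d,q))$, with constants independent of both $d$ and $q$ (Theorems~\ref{thm:neg-impossible} and~\ref{thm:neg}). The second factor in \eqref{eq:rate} is at most $2$ once $q\ge1/\sqrt L$. For orders in $[0,1]$, the rate $\Theta(1/\log d)$ is already known \citep{BGHJMS,HLW}.

\begin{table}[t]
\centering\small
\caption{Guarantees and impossibility bounds. Our max-min entries omit factors $1+o(1)$.}
\label{tab:results}
\begin{tabular}{@{}lcccc@{}}
\toprule
&\multicolumn{2}{c}{\citet{HLW}}&\multicolumn{2}{c}{This paper}\\
Objective&Guarantee&Impossibility&Guarantee&Impossibility\\
\midrule
Max-min, equal $c_k$&$0.073/\sqrt d$&$4/\sqrt d$&$\beta^*/\sqrt d$&$\beta^*/\sqrt d$\\
Max-min, any $c_k$&$0.073/\sqrt d$&$4/\sqrt d$&$\beta_0/\sqrt d$&$\beta^*/\sqrt d$\\[3pt]
Order $-q$&$\dfrac{\Omega_q(d^{-q/(2q+1)})}{\mathrm{polylog}(d)}$&$O_q(d^{-q/(2q+1)})$&$\Omega(1/\mathcal R)$&$O(1/\mathcal R)$\\
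\bottomrule
\end{tabular}
\end{table}

\subsubsection*{Technical contributions.}
We keep the two-stage design of \citet{HLW}, in which a greedy stage is followed by their minimalist protection rule. Our max-min policy, however, does not guess the optimum. Its greedy stage uses one price curve, and its protection stage tracks an upper bound on the optimum that falls as candidates arrive. Whenever the adversary forces protection, the offline solution must pay for the protected dimensions with past candidates. It must also pay for the dimensions that will be protected later. A potential function turns these two obligations into a bound on the total cost of protection.

The impossibility proof first probes the policy. In each round, the policy either spends capacity or leaves a small set of dimensions underserved, and that set is saved for the end of the instance. The offers follow the gradient of a concave potential, which lets us test all coverage levels at once.

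For negative means, we give each dimension its own floor and draw a single guess of the optimum at random. This removes the grouping of dimensions and the parallel guesses used by \citet{HLW}.

\paragraph{Organization of the paper.}
Related work is discussed in Section~\ref{sec:lit}, and the model is set up in Section~\ref{sec:model}. Sections~\ref{sec:maxmin} and~\ref{sec:means} treat max-min fairness and negative means. Section~\ref{sec:conclusion} lists what remains open. The impossibility results are proved in the electronic companion.

\section{Literature Review}\label{sec:lit}
\subsubsection*{Fair online allocation with advice.}
The closest work is \citet{HLW}. Besides their model and protection rule, we use the ending of their hard instances, in which a few dimensions appear as singletons and one profile covers all the others. \citet{BGHJMS} study proportional fairness for public goods with predicted total values. Their threshold greedy algorithm is the prototype of our agent of order zero. Their sequence of ever more popular goods, which resembles the booking instances of \citet{BQ}, is a building block in Section~\ref{ec:neg}. For private goods, \citet{BKM} and \citet{HLSW} combine greedy allocation with help for agents at risk, and the latter show how Nashian allocation controls negative means. Those results do not apply directly when one selection serves several dimensions.

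\subsubsection*{Covering with arriving sets.}
\citet{FHPRR} study online covering in which sets arrive and uncovered elements incur penalties. In one-pass semi-streaming set cover, the optimal approximation has square-root order \citep{ER,CW}. It reflects the same balance as ours, between taking large sets and covering leftover elements one at a time.

\subsubsection*{Related algorithmic techniques.}
Prices that fall with coverage are standard in online primal-dual algorithms \citep{BN}. Acting only when some continuation would violate the target ratio recalls the threat-based policies of \citet{EFKT}. Running one randomly chosen guess is a form of classify-and-randomly-select \citep{ABFR}.

\section{Model and Preliminaries}\label{sec:model}
\subsection{Problem Formulation}
Candidates $i=1,\dots,n$ arrive with profiles $\mathbf t_i\in\{0,1\}^d$ fixed by an oblivious adversary. We identify a profile with a subset of $[d]$. A policy knows $d$, the integer capacity $K\ge1$, the coefficients $c_k>0$, and the counts $N_k\triangleq\sum_it_{ik}$. It does not know $n$. It accepts or rejects each candidate on arrival, possibly at random, and never accepts more than $K$. We assume $N_k\ge1$, since otherwise all objectives considered here vanish.

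Call $\mathbf x\in[0,1]^n$ \emph{feasible} if $\sum_ix_i\le K$, and write $\phi_k(\mathbf x)\triangleq\sum_ix_it_{ik}$. If $\mathbf x$ lists the selection probabilities, the policy's value is
\[
\ALG=\min_kc_k\phi_k(\mathbf x)
\qquad\text{or}\qquad
\ALG=\Bigl(\frac1d\sum_k(c_k\phi_k(\mathbf x))^{-q}\Bigr)^{-1/q},
\]
for max-min fairness and for the mean of order $-q$, respectively. The benchmark $\OPT$ is the maximum of the same expression over feasible vectors, and $\mathbf x^*$ is a maximizer. A policy's competitive ratio is the infimum of $\ALG/\OPT$ over instances with $d$ dimensions. We denote the supremum over policies by $\CR(d)$ for max-min fairness, by $\CR^=(d)$ if in addition all $c_k$ are equal, and by $\CR_{-q}(d)$ for order $-q$.

\subsection{The Limits of Marginal Information}
\begin{theorem}\label{thm:impossible}
As $d\to\infty$, we have $\CR(d)\le\CR^=(d)\le(\beta^*+o(1))/\sqrt d$.
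\end{theorem}
The proof is in Section~\ref{ec:maxmin}. The constant equals $1/(\sqrt2F)$, where
\[
F\triangleq\int_0^{1/2}\sqrt{\frac{1-a}{a}}\dd a=\frac{\pi+2}{4}.
\]
Informally, if the optimum covers every dimension $aK$ times, it needs capacity $aK$ for the bulk of the dimensions. The remainder suffices for $(1-a)/a$ profiles that the policy has declined. This is at least one profile precisely when $a\le1/2$.

\subsection{Reduction to an Online Fractional Algorithm}
The probability that a policy selects candidate $i$ depends only on the initial information and on $\mathbf t_1,\dots,\mathbf t_i$. Every policy thus defines a deterministic online fractional algorithm. In particular, a hard instance may be built adaptively against these probabilities. Conversely, systematic sampling \citep{Madow} implements any feasible $\mathbf x$ online: draw $X$ uniformly from $[0,1)$ and accept $i$ if $[\sum_{j<i}x_j,\sum_{j\le i}x_j)$ meets $X+\mathbb Z$. It therefore suffices to study fractional algorithms and random mixtures of them.

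\section{Max-Min Fairness with Marginal Information}\label{sec:maxmin}
\subsection{Online Fractional Algorithm}
\subsubsection{Pricing and protection.}
All our algorithms have the following form. Each dimension $k$ has a \emph{base price}, which is a nonnegative, nonincreasing, right-continuous function of its greedy coverage. Its \emph{price} is the base price plus a nonnegative surcharge, which is zero unless specified. It also has \emph{targets} $N_k\ge r_{0k}\ge r_{1k}\ge\cdots$, with $r_{ik}$ known at arrival $i$. Let $R_{ik}\triangleq N_k-\sum_{j\le i}t_{jk}$. Candidate $i$ is processed in two stages.
\begin{enumerate}
\item \emph{Greedy.} Raise $y_i$ from zero until $y_i=1$ or the current prices of the dimensions in $\mathbf t_i$ sum to at most one. The greedy coverage is then $g_{ik}\triangleq\sum_{j\le i}y_jt_{jk}$.
\item \emph{Protection.} Set $z_{ik}\triangleq(r_{ik}-g_{ik}-R_{ik}-\sum_{j<i}z_{jk})^+$ and output $x_i\triangleq y_i+\max_kz_{ik}$.
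\end{enumerate}
The output is truncated when its total reaches $K$. We analyze the untruncated run and claim a guarantee only where we show that its total is at most $K$.

Call candidate $i$ \emph{saturated} if $y_i=1$. Let $P_k$ be the final base price, $s_i\triangleq\sum_kt_{ik}P_k$, and $Z_k\triangleq\sum_iz_{ik}$. If $Z_k>0$, call $k$ \emph{protected} and let $i_k$ be the last arrival with $z_{ik}>0$. Finally, integrate the price of each dimension against its greedy coverage along the run, and let $\Pi$ be the sum of these integrals.

\begin{lemma}\label{lem:template}
The following statements hold.
\begin{enumerate}
\item[(a)] $x_i\le1$, $\ \sum_ix_i\le\sum_iy_i+\sum_kZ_k$, and $\phi_k(\mathbf x)\ge\max\{g_{nk},r_{nk}\}$.
\item[(b)] If $k$ is protected and $i\ge i_k$, then $g_{ik}+R_{ik}+Z_k\le r_{i_kk}$.
\item[(c)] Every unsaturated candidate has $s_i\le1$, and $\sum_iy_i+\sum_i(s_i-1)^+\le\Pi$.
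\end{enumerate}
\end{lemma}
\begin{proof}
By construction, $g_{ik}+R_{ik}+\sum_{j\le i}z_{jk}\ge r_{ik}$ for all $i\ge0$, with equality if $z_{ik}>0$. At arrival $i$, the quantity $g_{ik}+R_{ik}$ falls by $(1-y_i)t_{ik}$, and the target does not rise. Hence $z_{ik}\le(1-y_i)t_{ik}$, and (a) and (b) follow. The first claim in (c) holds because base prices never rise. While $y_i$ grows, the total price of $\mathbf t_i$ is at least $\max\{1,s_i\}$. So arrival $i$ contributes at least $y_i\max\{1,s_i\}=y_i+(s_i-1)^+$ to $\Pi$.
\end{proof}

\subsubsection{A guarantee for every $d$.}
Let $T_0\triangleq\min_kc_k\min\{K,N_k\}$, so that $\OPT\le T_0$.

\begin{proposition}\label{prop:simple}
For every $d\ge1$, we have $\CR(d)\ge1/\sqrt{8d}$.
\end{proposition}
\begin{proof}
Draw $v$ uniformly from $(0,1]$ and let $\theta=v\sqrt{d/2}$. Use the constant targets $r_k=vT_0/(c_k\sqrt{2d})$ and the base price $(1-g/r_k)^+/\theta$ at coverage $g$. Then $\Pi\le\sum_kr_k/(2\theta)\le K/2$. Suppose that $v^2T_0\le\OPT$. Then $\theta r_k\le\phi_k(\mathbf x^*)/2$, and Lemma~\ref{lem:template}(b) gives
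\[
\sum_kZ_k\le\sum_k\theta r_kP_k\le\frac12\sum_ix_i^*s_i\le\frac K2+\sum_i(s_i-1)^+.
\]
By Lemma~\ref{lem:template}(c), the run fits within capacity. Every dimension therefore has expected utility at least $\int_0^{\sqrt{\OPT/T_0}}vT_0(2d)^{-1/2}\dd v=\OPT/\sqrt{8d}$.
\end{proof}

\subsubsection{The main policy.}
Fix $\beta\in(0,1)$ and $\epsilon\in(0,1/2]$, and put
\[
\alpha\triangleq\beta/\sqrt d,\qquad\Delta\triangleq(1+\epsilon)\alpha K,\qquad\theta\triangleq\sqrt{d/2}.
\]

\paragraph{Targets.}
At arrival $i$, let $T_i$ be the largest $T$ for which some $\mathbf w\in[0,1]^i$ and $\sigma\ge0$ satisfy
\begin{equation}\label{eq:lp}
\sum_{j\le i}w_j+\sigma\le K,\qquad
\sum_{j\le i}w_jt_{jk}+\min\{\sigma,R_{ik}\}\ge\frac{T}{c_k}\quad(k\in[d]).
\end{equation}
This is a linear program in which $\sigma$ is the capacity kept for future candidates. Moving $w_i$ into $\sigma$ shows that $T_i\le T_{i-1}$, and clearly $T_n=\OPT$. The targets are
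\[
r_{ik}\triangleq\frac{\alpha T_i}{c_k}=\Delta a_{ik},\qquad\text{where}\quad a_{ik}\triangleq\frac{T_i}{(1+\epsilon)c_kK}<1.
\]

\paragraph{Base prices.}
The \emph{level} of a dimension is its greedy coverage divided by $\Delta$. Its base price at level $u$ is $\psi(u)/\theta$, where
\[
h(a)\triangleq\int_0^a\sqrt{\frac{t}{1-t}}\dd t,\qquad
\psi(u)\triangleq\sup_{0<a\le1/2}\frac{(a-u)^+}{h(a)}.
\]
The function $\psi$ is nonincreasing, is finite and continuous for $u>0$, and tends to $\psi(0)=\infty$ as $u\downarrow0$. Hence every dimension ends at a positive level, and every $P_k$ is finite.

\paragraph{Surcharges.}
A dimension is \emph{open} while its level is below one. The dimensions with $a_{0k}>1/2$ have coefficients within a factor of two of each other. Split them into $C=O(1/\epsilon)$ \emph{classes}, within which coefficients differ by a factor of at most $1+\epsilon/2$. A class is \emph{thin} once at most $d^{2/3}$ of its members are open. Every open dimension carries the surcharge $\epsilon/\sqrt d$. An open member of a thin class carries a further $d^{-1/3}$. These statuses are updated continuously during the greedy stage.

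\subsection{Performance Analysis}
By Lemma~\ref{lem:template}(a), the untruncated run gives every dimension utility at least $\alpha\OPT$. We must show that it fits within capacity. Throughout, $d$ is sufficiently large in terms of $\epsilon$.

\subsubsection{Technical lemmas.}
\begin{lemma}\label{lem:calculus}
On $[0,1/2]$, the function $h$ is convex, $h'\le1$, and $h(a)\ge a^2$. Moreover,
\[
h(1/2)=\frac{\pi-2}4,\qquad\int_0^{1/2}\frac{h(a)}{a^2}\dd a=1,\qquad\int_0^\infty\psi(u)\dd u=\frac F2.
\]
\end{lemma}
\begin{proof}
The derivative $h'$ increases to $h'(1/2)=1$, and $h'(a)\ge2a$ because $a(1-a)\le1/4$. Explicitly, $h(a)=\arcsin\sqrt a-\sqrt{a(1-a)}$. Integration by parts against $1-1/a$ shows that the first integral equals $F-h(1/2)=1$.

Let $v(a)=a-h(a)/h'(a)$. Then $v'=hh''/(h')^2$, so $v$ increases from $0$ to $1/2-h(1/2)$. The derivative of $(a-u)/h(a)$ in $a$ has the sign of $u-v(a)$. Hence $\psi(v(a))=1/h'(a)$, and $\psi(u)=(1/2-u)^+/h(1/2)$ for $u\ge v(1/2)$. Since $h/(h')^2\to0$ at zero, another integration by parts gives
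\[
\int_0^\infty\psi=\int_0^{1/2}\frac{hh''}{(h')^3}+\frac{h(1/2)}2=\int_0^{1/2}\frac1{2h'}=\frac F2.\qedhere
\]
\end{proof}

The next lemma will be applied to the protected dimensions, ordered by their last protection.

\begin{lemma}\label{lem:sequence}
Let $(P_l,b_l,W_l)$ be a finite sequence of triples of positive numbers. Suppose that, for every index $m$, we have $W_m\ge2b_m$ and
\begin{equation}\label{eq:sequence}
\sum_{l\le m}P_lb_l+\min_{\sigma\ge0}\Bigl\{\sigma+\sum_{l>m}P_l(b_l-\sigma)^+\Bigr\}\le W_m.
\end{equation}
Then $\sum_lP_lh(b_l/W_l)\le V$, where $V=F$ if all $b_l$ are equal, and $V=1+h(1/2)\ln4>F$ in general.
\end{lemma}
\begin{proof}
Let $S=\sum_lP_l$. Divide $[0,S]$ into consecutive intervals of lengths $P_l$, and let $b(s)=b_l$ on the $l$th one. Define
\[
M(s)=\int_0^sb,\qquad\tau(s)=\min_{\sigma\ge0}\Bigl\{\sigma+\int_s^S(b-\sigma)^+\Bigr\},\qquad D=M+\tau.
\]
The function $D$ is positive and Lipschitz. It is nondecreasing, being a minimum of nondecreasing functions. By \eqref{eq:sequence}, $D\le W_l$ on the $l$th interval. With $x=b/D$ and $\bar h(x)=h(\min\{x,1/2\})$, it thus suffices to show $\int_0^S\bar h(x(s))\dd s\le V$.

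\paragraph{Case 1: Equal values.}
Scale so that $b=1$. Then $D(s)=\min\{s+1,S\}$. If $S\le2$, the integral is at most $2h(1/2)<F$. Otherwise it equals
\[
h(1/2)+\int_{1/S}^{1/2}\frac{h(a)}{a^2}\dd a+h(1/S).
\]
By Lemma~\ref{lem:calculus}, $h(1/S)\le1/S\le\int_0^{1/S}h(a)a^{-2}\dd a$. So the total is at most $h(1/2)+1=F$.

\paragraph{Case 2: Arbitrary values.}
A minimizer $\sigma$ for $\tau(s)$ is at most $\tau(s)$. Using the same $\sigma$ at later points shows that $-\tau'\ge(b-\tau)^+$ almost everywhere. The Lipschitz function $a=\tau/D$ runs from $1$ to $0$ and satisfies
\[
-a'=\frac{\tau b-\tau'M}{D^2}\ge ax+(1-a)(x-a)^+.
\]
Let $\chi(a)=h(a)/a^2$ for $a\le1/2$ and $\chi(a)=2h(1/2)/a$ for $a>1/2$. We claim that $-a'\chi(a)\ge\bar h(x)$.
\begin{itemize}
\item If $a>1/2$, then $-a'\chi(a)\ge2h(1/2)x\ge\bar h(x)$ by convexity.
\item If $x\le a\le1/2$, then $-a'\chi(a)\ge xh(a)/a\ge h(x)$ by convexity.
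\item If $a\le1/2$ and $x>a$, then $-a'\ge a^2+(x-a)$. Since $\chi(a)\ge1$ and $\bar h$ is $1$-Lipschitz, $-a'\chi(a)\ge h(a)+x-a\ge\bar h(x)$.
\end{itemize}
Integrating the claim gives $\int_0^S\bar h(x)\le\int_0^1\chi=1+h(1/2)\ln4$.
\end{proof}

For a protected dimension $k$, write $a_k\triangleq a_{i_kk}$ and let $u_k$ be its final level. Lemma~\ref{lem:template}(b) gives $Z_k\le\Delta(a_k-u_k)$. In particular, $k$ stays open and $Z_k\le\Delta$. By the definition of $\psi$,
\begin{equation}\label{eq:cost}
Z_k\le\Delta\theta P_kh(a_k)\qquad\text{if }a_k\le1/2.
\end{equation}
The surcharges make the other case rare.

\begin{lemma}\label{lem:few}
At most $6Cd^{1/3}/\epsilon$ protected dimensions have $a_k>1/2$.
\end{lemma}
\begin{proof}
Each such dimension belongs to a class. Fix a class in which they form a nonempty set $\mathcal B$. Let $i=\max_{k\in\mathcal B}i_k$ and let $(\mathbf w,\sigma)$ attain $T_i$. Every member $k$ of the class satisfies
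\[
\frac{T_i}{c_k}\ge\frac{1+\epsilon}{2+\epsilon}K\ge\Bigl(\frac12+\frac\epsilon5\Bigr)K.
\]
Call $j\le i$ \emph{early} if the class is not thin at the end of greedy stage $j$, and \emph{late} otherwise.

We claim that $\mathbf w$ puts total weight at most $K/2$ on early candidates. If there are any, let $Q$ consist of the members that are open after the last one, so $|Q|>d^{2/3}$. By the first surcharge, an unsaturated early candidate contains at most $\sqrt d/\epsilon$ members of $Q$. Each member of $Q$ lies in fewer than $\Delta$ saturated early candidates. By averaging, some $k\in Q$ receives at most $Kd^{-1/6}/\epsilon+\Delta\le\epsilon K/5$ from early candidates under $\mathbf w$. Its constraint in \eqref{eq:lp} forces the late weight plus $\sigma$ to be at least $K/2$. This proves the claim.

Now let $k\in\mathcal B$. Saturated candidates and the future term together contribute at most $g_{ik}+R_{ik}\le\Delta$ to its constraint. So $k$ receives at least $\epsilon K/5-\Delta\ge\epsilon K/6$ from unsaturated late candidates. By the second surcharge, each of these contains at most $d^{1/3}$ members of $\mathcal B$. Hence $|\mathcal B|\epsilon K/6\le d^{1/3}K$.
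\end{proof}

\begin{lemma}\label{lem:protect}
The sum of $P_kh(a_k)$ over protected dimensions with $a_k\le1/2$ is at most $V+15\sqrt\epsilon$. Here $V=F$ for equal coefficients and $V=1+h(1/2)\ln4$ in general.
\end{lemma}
\begin{proof}
Fix an arrival $i$ and a pair $(\mathbf w,\sigma)$ attaining $T_i$. Let $\tilde\phi_k$ be the coverage that $\mathbf w$ gives $k$ through unsaturated candidates. By Lemma~\ref{lem:template}(c),
\begin{equation}\label{eq:dual}
\sum_kP_k\tilde\phi_k\le K-\sigma.
\end{equation}
Saturated candidates contribute at most $g_{ik}\le g_{nk}$. Thus \eqref{eq:lp} and Lemma~\ref{lem:template}(b) give, for protected $k$,
\begin{equation}\label{eq:supply}
\tilde\phi_k\ge\frac{T_i-\alpha T_{i_k}}{c_k}-\sigma\,\one[i<i_k].
\end{equation}
From now on, consider only protected dimensions with $a_k\le1/2$.

\paragraph{Step 1: Dimensions with $T_{i_k}>\epsilon T_0$.}
Number them $1,2,\dots$ in nondecreasing order of $i_k$. Put $b_l=1/c_l$ and $W_l=(1+\epsilon)K/T_{i_l}$, so that $b_l/W_l=a_l\le1/2$. We have $P_l>0$ by \eqref{eq:cost}. Take $i=i_m$. For large $d$,
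\[
\alpha T_{i_l}\le\alpha T_0\le\frac{\alpha T_i}\epsilon\le\frac{\epsilon T_i}{1+\epsilon}.
\]
So \eqref{eq:supply} gives $\tilde\phi_l\ge Kb_l/W_m$ for $l\le m$, and $\tilde\phi_l\ge(Kb_l/W_m-\sigma)^+$ for $l>m$. Substituting into \eqref{eq:dual} and multiplying by $W_m/K$ yields \eqref{eq:sequence}. By Lemma~\ref{lem:sequence}, these dimensions contribute at most $V$.

\paragraph{Step 2: The remaining dimensions.}
For $t=\epsilon,\epsilon/2,\epsilon/4,\dots$, consider those with $T_{i_k}/T_0\in(t/2,t]$, and let $i$ be their largest $i_k$. By \eqref{eq:supply}, each has $\tilde\phi_k\ge(1/2-\alpha)T_{i_k}/c_k\ge a_kK/3$. So \eqref{eq:dual} gives $\sum P_ka_k\le3$ over this group. As $a_k\le t$, we have $h(a_k)\le a_kh'(a_k)\le a_k\sqrt{2t}$. The group thus contributes at most $3\sqrt{2t}$, and these bounds sum to less than $15\sqrt\epsilon$.
\end{proof}

\subsubsection{Main result.}
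\begin{theorem}\label{thm:main}
For max-min fairness with exact marginal counts,
\[
\lim_{d\to\infty}\sqrt d\,\CR^=(d)=\frac{2\sqrt2}{\pi+2},
\qquad
\beta_0\le\liminf_{d\to\infty}\sqrt d\,\CR(d)\le\limsup_{d\to\infty}\sqrt d\,\CR(d)\le\frac{2\sqrt2}{\pi+2}.
\]
\end{theorem}
\begin{proof}
The upper bounds are Theorem~\ref{thm:impossible}. For the policy, at most $Cd^{2/3}$ dimensions ever carry the second surcharge. Lemmas~\ref{lem:template}(c) and~\ref{lem:calculus} therefore give
\[
\sum_iy_i\le\Pi\le\Delta\Bigl(\frac{dF}{2\theta}+\epsilon\sqrt d+Cd^{1/3}\Bigr).
\]
By \eqref{eq:cost} and Lemmas~\ref{lem:few} and~\ref{lem:protect},
\[
\sum_kZ_k\le\Delta\bigl(\theta(V+15\sqrt\epsilon)+6Cd^{1/3}/\epsilon\bigr).
\]
Substituting $\theta$ and $\Delta$, we obtain, uniformly over instances,
\[
\frac1K\sum_ix_i\le(1+\epsilon)\beta\Bigl(\frac{F+V}{\sqrt2}+12\sqrt\epsilon+O(\epsilon^{-2}d^{-1/6})\Bigr).
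\]
If $\beta<\sqrt2/(F+V)$, this is below one for small $\epsilon$ and large $d$. The policy then has ratio at least $\beta/\sqrt d$. For the two values of $V$, the threshold $\sqrt2/(F+V)$ equals $\beta^*$ and $\beta_0$.
\end{proof}

\section{Extension to Generalized-Mean Objectives}\label{sec:means}
Fix $q>0$. Here and in Section~\ref{ec:neg}, all implied constants are absolute. We write
\[
\rho\triangleq\frac q{2q+1},\qquad\xi\triangleq qL,\qquad\kappa\triangleq1+\frac L{(1+\xi)^2},\qquad\mathcal R=\kappa d^\rho.
\]

\subsection{Impossibility Result}
\begin{theorem}\label{thm:neg-impossible}
For all $d\ge1$ and $q>0$, we have $\CR_{-q}(d)=O(1/\mathcal R(d,q))$.
\end{theorem}
For fixed $q$, this order was proved by \citet{HLW}. The uniform bound is proved in Section~\ref{ec:neg}.

\subsection{Our Policy}
Let $m_k\triangleq\min\{K,N_k\}$, and let $\lambda_k$ be proportional to $(c_km_k)^{-q}$ with $\sum_k\lambda_k=1$. Coverages $m_kv_k$ have objective value proportional to $(\sum_k\lambda_kv_k^{-q})^{-1/q}$. Put
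\[
w_k\triangleq\phi_k(\mathbf x^*)/m_k\in(0,1],\qquad S\triangleq\sum_k\lambda_kw_k^{-q}.
\]
Serving one uniformly random dimension gives every $k$ coverage at least $m_k/d$. Hence $1\le S\le d^q$.

\paragraph{The agent's algorithm.}
An agent has an order $\nu\in\{0,q\}$ and a guess $\gamma\in[1,d^\nu]$. Let $\ell_0\triangleq L$, $\ell_q\triangleq\min\{1+1/q,L\}$, and
\[
A\triangleq(d^\nu/\gamma)^{1/(2\nu+1)}\ge1,\qquad D\triangleq4A\ell_\nu,\qquad f_k\triangleq(A\lambda_k/\gamma)^{1/(\nu+1)}\le A.
\]
The level of $k$ is now its greedy coverage times $D/m_k$. The agent runs pricing and protection with the constant targets $m_kf_k/D$. The base price at level $u$ is
\[
\frac{2K\lambda_k}{\gamma m_k}\max\{u,f_k\}^{-\nu-1}\,\one[u<1].
\]
Let $v_k$ be the larger of $f_k$ and the final level of $k$.

\begin{lemma}\label{lem:agent}
If $\sum_k\lambda_kw_k^{-\nu}\le\gamma$, the agent fits within capacity, gives each $k$ coverage at least $m_kv_k/D$, and satisfies
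\begin{equation}\label{eq:certificate}
\sum_{k:v_k<w_k}\lambda_kw_kv_k^{-\nu-1}\le\gamma,\qquad
\sum_k\lambda_k(v_k^{-\nu}-w_k^{-\nu})^+\le\frac{\nu\gamma}{\nu+1}.
\end{equation}
\end{lemma}
\begin{proof}
The coverage bound is Lemma~\ref{lem:template}(a). If $v_k<w_k$, the final level of $k$ is below one and $g_{nk}\le m_kw_k/2$. So $\mathbf x^*$ gives $k$ at least $m_kw_k/2$ through unsaturated candidates. By Lemma~\ref{lem:template}(c), the sum of $P_km_kw_k/2$ over these $k$ is at most $K$. This is the first inequality in \eqref{eq:certificate}. The second follows from the weighted AM-GM inequality
\[
v^{-\nu}\le\frac{w^{-\nu}+\nu wv^{-\nu-1}}{\nu+1}.
\]

In particular, $\sum_k\lambda_kv_k^{-\nu}\le2\gamma$. A protected dimension has $v_k=f_k=(A/\gamma)\lambda_kv_k^{-\nu}$ and $Z_k\le Kf_k/D$. Hence $\sum_kZ_k\le2AK/D\le K/2$.

For the greedy stage, integrating the prices gives
\[
\Pi\le\frac{2K}{DA}\sum_kf_k\bigl(1+\min\{1/\nu,\ln^+(1/f_k)\}\bigr).
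\]
By H\"older's inequality, $\sum_kf_k\le(Ad^\nu/\gamma)^{1/(\nu+1)}=A^2$. Also $f\ln^+(1/f)\le f\ln d+1/d$ for $f>0$. Therefore $\Pi\le2KA\ell_\nu/D=K/2$.
\end{proof}

\paragraph{Drawing the agent.}
Let
\[
\gamma_0\triangleq\max\Bigl\{1,\frac{1-e^{-q\xi/4}}{2q}\Bigr\}.
\]
If $\gamma_0>1$, then $q<1/2$ and $\gamma_0\le\xi/8\le1+q\ln d$. So $\gamma_0\le d^q$ in all cases. Set $\gamma_j\triangleq\min\{d^q,2^{(2q+1)j}\gamma_0\}$, stopping at the first index where $\gamma_j=d^q$. The agent $(q,\gamma_j)$ has $A=A_j\triangleq\max\{1,2^{-j}A_0\}$, where $A_0\triangleq(d^q/\gamma_0)^{1/(2q+1)}$. Thus $\sum_jA_j\le3A_0$. The policy runs agent $(q,\gamma_j)$ with probability $A_j/(6A_0)$. With the remaining probability, which is at least $1/2$, it runs agent $(0,1)$.

\begin{theorem}\label{thm:neg}
For all $d\ge1$ and $q>0$, this policy has ratio $\Omega(1/\mathcal R(d,q))$. Consequently, $\CR_{-q}(d)=\Theta(1/\mathcal R(d,q))$.
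\end{theorem}
\begin{proof}
Let $j$ be the first index with $\gamma_j\ge S$, and let $\mathbf v$ be the vector of agent $(q,\gamma_j)$. By Lemma~\ref{lem:agent}, the expected coverage of $k$ is at least $m_kv_k/(24A_0\ell_q)$.

\paragraph{Step 1: Show that $A_0\ell_q=O(\mathcal R)$.}
Either $\gamma_0=1$ or $2q\le1/\gamma_0$. In both cases $\gamma_0^{2q}\le e$, so $A_0\le ed^\rho/\gamma_0$. From $1-e^{-x}\ge x/(1+x)$ we get $1/\gamma_0\le\min\{1,2q+8/\xi\}$. Also $\ell_q\le1+2L/(1+\xi)$. Together these give $\ell_q/\gamma_0=O(\kappa)$.

\paragraph{Step 2: An accurate guess.}
If $j\ge1$ or $\gamma_0=1$, then $\gamma_j\le2^{2q+1}S$. By \eqref{eq:certificate},
\[
\sum_k\lambda_kv_k^{-q}\le S+q\gamma_j\le4^q(1+2q)S\le(4e^2)^qS.
\]
So the ratio is at least $1/(96e^2A_0\ell_q)$.

\paragraph{Step 3: The smallest guess.}
It remains to treat $j=0$ and $\gamma_0>1$. Apply \eqref{eq:certificate} to agent $(0,1)$, whose vector we call $\mathbf v'$. The set $H=\{k:v'_k\ge w_k/2\}$ has $\sum_{k\in H}\lambda_k\ge1/2$. Each $k\in H$ has expected coverage at least $m_kw_k/(16L)$.

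Let $D^*=\max\{24A_0\ell_q,16Le^{\xi/4}\}$. Put $\tilde v_k=e^{\xi/4}w_k$ on $H$ and $\tilde v_k=v_k$ elsewhere. Every $k$ has expected coverage at least $m_k\tilde v_k/D^*$. Since $w_k\le1$,
\[
\sum_k\lambda_k\tilde v_k^{-q}\le S+q\gamma_0-(1-e^{-q\xi/4})\sum_{k\in H}\lambda_kw_k^{-q}\le S.
\]
So the ratio is at least $1/D^*$. Here $q<1/2$, so $d^\rho\ge d^{q/2}\ge e^{(\xi-1)/2}$. Thus $Le^{\xi/4}=O(d^\rho L/(1+\xi)^2)$, and $D^*=O(\mathcal R)$ by Step~1.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
With equal coefficients, marginal counts secure a fraction $(2\sqrt2/(\pi+2)+o(1))/\sqrt d$ of the max-min optimum, and no more. Unequal coefficients lower the leading constant by less than $5\%$. For negative means, the optimal ratio is now known up to absolute constants.

Two questions remain. First, is $\beta^*$ also the constant for arbitrary coefficients? Our two guarantees differ only through the two cases of Lemma~\ref{lem:sequence}. Second, the proof of Theorem~\ref{thm:impossible} uses a capacity that grows with $d$. Can a policy do better when $K$ is fixed?

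\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{EC.\arabic{section}}
\begin{center}\Large Electronic Companion\end{center}

\section{Proof of Theorem~\ref{thm:impossible}}\label{ec:maxmin}
Fix $\epsilon\in(0,1/10)$. In this section, implied constants may depend on $\epsilon$, and $d$ is sufficiently large.

\paragraph{Parameters.}
Choose $1/2=a_1>\dots>a_J>a_{J+1}=0$ so that, with $\Omega_j\triangleq1/a_j-1$,
\[
F_J\triangleq\sum_{j=1}^J(a_j-a_{j+1})\sqrt{\Omega_j}\ge F-\epsilon.
\]
Put $\Omega_0=0$ and $v_0=1/2$. For $j\in[J]$, define
\[
\omega_j\triangleq\Omega_j-\Omega_{j-1},\qquad
\eta_j\triangleq\sum_{l=j}^J\frac{a_l-a_{l+1}}{\sqrt{\Omega_l}},\qquad
v_j\triangleq a_j-\eta_j\sqrt{\Omega_j}.
\]
Then $v_{j-1}=a_j-\eta_j\sqrt{\Omega_{j-1}}$, so $0=v_J<\dots<v_0$. Moreover, $e_j\triangleq\int_{v_j}^{v_{j-1}}(a_j-v)\dd v$ equals $\omega_j\eta_j^2/2$. Exchanging the order of summation gives
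\begin{equation}\label{eq:identity}
\sum_j\sqrt{\omega_je_j}=\frac1{\sqrt2}\sum_j\omega_j\eta_j=\frac{F_J}{\sqrt2}.
\end{equation}

Take $K=d$, $c_k=1$, and $N_k=4d^22^d$. Consider a fractional algorithm with ratio at least $\alpha>0$. Measure its spending and coverage in units of $(1-2\epsilon)\alpha K$, and let $u_k$ denote the current coverage of $k$. Its budget is $B=1/((1-2\epsilon)\alpha)$. We will show that
\begin{equation}\label{eq:goal}
B\ge\bigl(\sqrt{2(1-\epsilon)}\,F_J-\epsilon-o(1)\bigr)\sqrt d,
\end{equation}
which proves the theorem as $\epsilon\to0$. Since $\sqrt2F_J\le\sqrt2F<2$, we may assume $B\le2\sqrt d$. A single candidate then absorbs at most $B/K\le2/\sqrt d$.

\paragraph{The construction.}
Form $I=\lceil J/\epsilon\rceil$ disjoint batches of $\lfloor d/I\rfloor$ dimensions. There are $I+J-1$ \emph{epochs}. Batch $l$ occupies \emph{stages} $J,J-1,\dots,1$ in epochs $l,l+1,\dots,l+J-1$, respectively. Some dimensions will be \emph{frozen} along the way. A member $k$ of the batch at stage $j$ is \emph{eligible} if it is not frozen and $u_k<v_{j-1}$. Its \emph{shortfall} is $a_j-u_k>0$. Let
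\[
E_j\triangleq\sum_{k\text{ eligible at stage }j}\int_{u_k}^{v_{j-1}}(a_j-v)\dd v.
\]
Stage $j$ is \emph{active} if $E_j\ge d^{3/4}$. The potential is $\Phi\triangleq(\sum_{j\text{ active}}\sqrt{\omega_jE_j})^2=O(d)$. We also keep a parameter $\theta$, which starts at $\epsilon\sqrt d$ and is never reset. An epoch repeats the following \emph{round} until no stage is active.
\begin{enumerate}
\item For each active $j$, put $H_j=\theta\sqrt{E_j/(\omega_j\Phi)}$, so that $\sum_j\omega_jH_j=\theta$. Give each eligible member the weight $p_k=(a_j-u_k)/H_j$. Let $G_j$ be an inclusion-maximal set of eligible members with total weight at most $\omega_j$. For other $j$, let $G_j=\emptyset$.
\item Present $K$ copies of each nonempty subset of $\bigcup_jG_j$ whose weight is at most one. Interrupt the round as soon as the algorithm has spent at least $1/\sqrt d$ in it.
\item If there was no interruption, call the round \emph{complete}, freeze $\bigcup_jG_j$, and increase $\theta$ by $\epsilon\sqrt d$.
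\end{enumerate}

Step~2 below shows that $\theta\le3\sqrt d$ throughout and that there are fewer than $3d$ rounds. As long as $\theta\le3\sqrt d$ and at most $3d$ rounds have been played, the following facts hold. Each dimension has at least $K$ occurrences left, so the sequence extends to a valid instance. Each round costs at most $3/\sqrt d$. Each $H_j$ is $O(\sqrt d)$ and at least a constant times $d^{3/8}$, so $\max_kp_k=o(1)$. Finally, the eligible shortfalls at an active stage sum to at least $E_j>\theta\ge\omega_jH_j$. By maximality, the shortfalls in $G_j$ therefore sum to between $\omega_jH_j-1$ and $\omega_jH_j$ at the start of the round.

\paragraph{Step 1: A complete round ties up budget.}
Suppose that a round with parameter $\theta$ is complete. We claim that, after this or any later round, total spending is at most $B-\theta+O(1)$.

An offered set has total shortfall at most $\max_jH_j$, and the round cost less than $1/\sqrt d$. So its groups have total shortfall at least $\theta-O(1)$ when frozen. They appear in no later round. Now continue the sequence with all remaining occurrences of the members of $G_1$ as singletons, then those of $G_2$, and so on. It suffices to show that the algorithm raises every member of $G_j$ to coverage $a_j$, because doing so with singletons costs at least the total shortfall.

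Consider the moment when $G=G_1\cup\dots\cup G_j$ is exhausted. The instance could end with $K$ copies of $[d]\setminus G$, followed by singletons that complete the counts. The weight of $G$ is at most $\Omega_j$, and $\Omega_j\ge1$. Let $Y$ contain each member of $G$ independently with probability $(1-\epsilon)/\Omega_j$. Conditionally on $k\in Y$, the weight of $Y$ has mean at most $1-\epsilon+o(1)$ and variance $o(1)$. By Chebyshev's inequality,
\[
\Pr[k\in Y\text{ and }Y\text{ was offered in the round}]\ge(1-2\epsilon)/\Omega_j\qquad(k\in G).
\]
Assign $(1-a_j)\Pr[Y=Y']$ to each copy of each offered set $Y'$, and $a_j$ to each copy of $[d]\setminus G$. This vector is feasible. Since $(1-a_j)/\Omega_j=a_j$, it shows that $\OPT\ge(1-2\epsilon)a_jK$. In our units, the algorithm must thus end with $u_k\ge a_j$. The members of $G_j$ do not occur again, so they have this coverage already. This proves the claim.

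\paragraph{Step 2: The construction terminates.}
We argue by induction over rounds. By Step~1, a complete round has $\theta\le B+O(1)$, so the next value of $\theta$ is at most $3\sqrt d$. There are thus at most $3/\epsilon$ complete rounds. There are at most $B\sqrt d\le2d$ interrupted rounds. Hence the number of rounds stays below $3d$. Let $\theta^*$ be the final parameter and $X$ the total spending in all rounds. Step~1, applied to the last complete round, gives
\begin{equation}\label{eq:reserve}
X\le B-\theta^*+\epsilon\sqrt d+O(1).
\end{equation}
If no round is complete, this holds trivially.

\paragraph{Step 3: Lowering the potential is costly.}
Suppose that the algorithm spends $s$ in a round and thereby lowers $E_j$ by $\delta_j$. Since offered sets have weight at most one, $\sum_j\delta_j/H_j\le s$. In particular, $\delta_j=O(1)=o(E_j)$. Keep the set of active stages fixed for the moment. At the start of the round,
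\[
\frac{\partial\Phi}{\partial E_j}=\sqrt{\frac{\omega_j\Phi}{E_j}}=\frac\theta{H_j},
\]
and this derivative grows by a factor of at most $1+o(1)$ during the round. So spending lowers $\Phi$ by at most $(1+o(1))\theta^*s$.

Within an epoch, $\Phi$ falls for only two other reasons. Freezing lowers each $E_j$ by at most $\theta$, and a stage that becomes inactive has $E_j<d^{3/4}$. Either event lowers $\sqrt\Phi$ by $O(d^{3/8})$, and hence $\Phi$ by $O(d^{7/8})$. There are $O(1)$ such events. Every epoch ends with $\Phi=0$. Therefore the initial potentials of all epochs sum to at most $(1+o(1))\theta^*X+o(d)$.

\paragraph{Step 4: Most epochs start with a large potential.}
Consider a batch as it enters stage $j$. A member has been offered only at stages $j'>j$, and only in rounds that it began with coverage below $v_{j'-1}\le v_j$. So its coverage is at most $v_j+3/\sqrt d$. At a stage $j'\ge2$, every eligible shortfall exceeds the positive constant $\eta_{j'}\sqrt{\Omega_{j'-1}}$. So only $O(\sqrt d)$ members of the batch have been frozen. It follows that $E_j\ge e_jd/I-O(\sqrt d)$.

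All stages are occupied in $I-J+1\ge(1-\epsilon)I$ epochs. By \eqref{eq:identity}, each of these starts with $\Phi\ge(1-o(1))dF_J^2/(2I)$. Step~3 and \eqref{eq:reserve} now give
\[
B\ge\frac{(1-\epsilon-o(1))\,dF_J^2}{2\theta^*}+\theta^*-\epsilon\sqrt d-O(1).
\]
The AM-GM inequality yields \eqref{eq:goal}.\qed

\section{Proof of Theorem~\ref{thm:neg-impossible}}\label{ec:neg}
Since $\mathcal R\le(1+L)\sqrt d$, we may assume that $d$ exceeds a large absolute constant. Take $K=1$, $c_k=1$, and $N_k=2^{d+1}$, and fix a fractional algorithm. Each instance ends with singletons that complete the counts. These add at most one to the total coverage, summed over dimensions.

A \emph{ladder} with $J$ rungs on a set of dimensions presents all its subsets of size $s$, then all those of size $2s$, and so on up to size $2^{J-1}s$. Let $C_j$ be the total coverage that the algorithm gains in the ladder through size $2^js$. Since it spends at most one, $\sum_jC_j/(2^js)\le2$. So we can \emph{stop} the ladder after a size $s'$ at which the gain is at most $2s'/J$. Let $\xi_0\ge1$ be a large absolute constant.

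\paragraph{Case 1: $\xi\le\xi_0$.}
Here $d^\rho\le e^\xi$, so $\mathcal R=O(L)$. Use one stopped ladder on $[d]$ with $s=\lceil L\rceil$ and $J=\lceil L/10\rceil$. The algorithm's value is at most its average coverage, which is at most $3s'/(Jd)$. The uniform allocation on the last rung gives $s'/d$ to every dimension. The ratio is thus at most $3/J=O(1/\mathcal R)$.

\paragraph{Case 2: $\xi>\xi_0$.}
Set
\[
J=\Bigl\lceil\frac L{10(1+\xi)}\Bigr\rceil,\quad
\zeta=\min\Bigl\{1,\max\Bigl\{q,\frac1{1+\xi}\Bigr\}\Bigr\},\quad
s=\lceil\mathcal R\rceil,\quad
n_1=\Bigl\lceil\Bigl(\frac{d(4^Js)^q}\zeta\Bigr)^{1/(q+1)}\Bigr\rceil.
\]
We have $4^J=O(d^{0.14})$, so $4^Js\le d/2$ and hence $n_1\ge4^Js$. Also $Jq/(q+1)\le1.1$ and $\kappa^q\le(1+1/q)^q\le e$. These give
\[
n_1=O(d^{1-\rho}/\zeta).
\]
The quantity $\zeta d^\rho$ is at least $d^{1/3}$ if $q\ge1$, and at least $e^{(\xi-2)/3}/(1+\xi)$ otherwise. Thus $n_1\le d/2$ when $d$ and $\xi_0$ are large. Finally,
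\[
J\zeta\ge\kappa/40.
\]
For $q\ge1$ this holds because $\zeta=1$ and $\kappa\le2$. For $q<1$ it follows from $2\zeta\ge q+1/(1+\xi)$ and $\xi\ge1$.

Run a ladder on $[d]$ from size $s$, stopping at $s_1\le2^Js$. Let $Q_1$ consist of the $n_1$ least covered dimensions. Let $Q_2$ consist of the other $n_2\ge d/2$. Run a second ladder with $J$ rungs on $Q_2$ from size $\lceil n_2/2^J\rceil$, stopping at $s_2$. Note that $s_2\ge n_2/2^J\ge2^Js\ge\max\{s_1,J\}$. After the singletons, the algorithm's average coverages on $Q_1$ and $Q_2$ are at most
\[
u_1\triangleq\frac{2s_1}{Jd}+\frac1{n_1}\qquad\text{and}\qquad u_2\triangleq\frac{5s_2}{Jn_2}.
\]

For $l=1,2$, an offline solution can spread half of the capacity uniformly over the subsets of $Q_l$ of size $s_l$. This gives coverage $w_l=s_l/(2n_l)$ on $Q_l$. The ratios $r_l=w_l/u_l$ satisfy
\[
r_1\ge\tfrac16\min\{Jd/n_1,s\}=\Omega(\mathcal R),\qquad r_2=J/10=\Omega(\kappa)=\Omega(e^{-\xi}\mathcal R).
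\]
Let $\mu=n_2w_2^{-q}/(n_1w_1^{-q}+n_2w_2^{-q})$. By the convexity of $u\mapsto u^{-q}$ and the choice of $n_1$,
\[
\Bigl(\frac{\OPT}{\ALG}\Bigr)^q\ge(1-\mu)r_1^q+\mu r_2^q,\qquad
\frac\mu{1-\mu}\le\frac{d(4^Js)^q}{n_1^{q+1}}\le\zeta.
\]
If $\zeta\le q$, then $\OPT/\ALG\ge(1+q)^{-1/q}r_1\ge r_1/e$. Otherwise $\zeta=1/(1+\xi)$, so $\mu\xi\le1$. The AM-GM inequality then gives $\OPT/\ALG\ge r_1^{1-\mu}r_2^\mu=\Omega(e^{-\mu\xi}\mathcal R)$. In both cases, $\OPT/\ALG=\Omega(\mathcal R)$.\qed

\end{document}
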